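\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Eigenmodes of integrate-and-fire neurons]{Completeness and basis properties of the eigenmodes of noisy integrate-and-fire neurons}
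\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34L10, 34B10, 35Q84, 47A70, 92C20}

\keywords{non-self-adjoint operators, Fokker--Planck equation, integrate-and-fire neuron, refractory period, completeness, Riesz basis}


\begin{abstract}
We prove that the root vectors of the Fokker--Planck operator of noisy integrate-and-fire neurons, and those of its adjoint, are complete, for any confining drift or reflecting barrier and any refractory period $\tau\geq 0$. On the half-line they contain a Riesz basis if and only if $\tau=0$ and the integral of the drift from reset to threshold is not zero. For $\tau>0$, under a mild bound on the eigenvalue counting function, the mode expansion of the density converges for $t>\tau$ and generically diverges for $t<\tau$, while that of the firing rate converges for all $t>0$. The leaky neuron with $\tau=0$ has real spectrum if and only if the mean input does not exceed the midpoint of reset and threshold.
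\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the eigenfunction expansion for the equation
\begin{equation}\label{FP}
\begin{aligned}
&\partial_t p=\partial_v^2p-\partial_v\big(b(v)p\big)+\nu(t-\tau)\,\delta(v-v_r), \qquad v_{\min}<v<\theta,\\
&p(\theta,t)=0,\qquad \nu(t)=-\partial_vp(\theta,t),
\end{aligned}
\end{equation}
where $-\infty\leq v_{\min}<v_r<\theta$ and $\tau\geq0$. If $v_{\min}$ is finite, the flux vanishes there. The unknown is the density of membrane potentials in a population of noisy integrate-and-fire neurons, see \cite{BH,CCP}; the diffusion coefficient has been scaled to $1$. A neuron fires at the threshold $\theta$, is silent during the refractory period $\tau$, and restarts at the reset $v_r$. The function $\nu$ is the firing rate. The standard example is the leaky neuron, $b(v)=I-v$, with mean input $I$.

Expansions in the eigenfunctions of \eqref{FP} were introduced in \cite{AV,KMS,Knight,MDG}. They are used to derive low-dimensional firing rate models and to compute correlations and response functions, see for instance \cite{ALBO,DR,PGS,VM}. The reset makes the generator non-self-adjoint, and these works take the validity of the expansion for granted. Recently Falorsi, Vinci and Mattia \cite{FVM} gave a rigorous formulation for finite $v_{\min}$ that includes the refractory period. They showed that the spectrum is discrete, described the root vectors and constructed a contraction semigroup. They also pointed out that the completeness of the biorthogonal system has not been proved.

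Our aim is to prove completeness and to decide when the expansion converges. The answer depends on $\tau$ and on the number
\begin{equation}\label{c.def}
c:=\exp\Big(\frac12\int_{v_r}^{\theta}b(v)\,\dd v\Big).
\end{equation}
In the spaces and under the assumptions of Section \ref{sec.def}, which cover the leaky, quadratic and exponential neurons, we show the following.
\begin{enumerate}[a)]
\item The root vectors of the generator are complete, and so are those of its adjoint (Theorem \ref{thm.compl}). The same holds in the $L^p$ spaces of \cite{FVM} (Corollary \ref{cor.Lp}).
\item If $v_{\min}=-\infty$, the root system contains a Riesz basis if and only if $\tau=0$ and $c\neq1$. For $\tau>0$ it contains no Schauder basis (Theorem \ref{thm.RB}).
\item For $\tau>0$, the expansion of the semigroup converges absolutely if and only if $t>\tau$. The series for the firing rate converges for all $t>0$ (Theorem \ref{thm.exp}).
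\item The leaky neuron on the half-line with $\tau=0$ has real spectrum if and only if $I\leq(v_r+\theta)/2$. Its generator is similar to a self-adjoint operator if and only if this inequality is strict (Theorem \ref{thm.LIF}).
\end{enumerate}
The passage from real to complex eigenvalues in d) has been observed numerically, see \cite{PGS,FVM}. An analogous transition was found in \cite{MDG} for a model with constant drift.

One case is accessible to classical theory. If $\tau=0$ and $v_{\min}$ is finite, the adjoint problem is regular and has a multipoint boundary condition. Problems of this kind were treated by Shkalikov \cite{Shk}, who obtained Riesz bases with brackets. Brownian motion on an interval with jumps from the boundary was analyzed by Kolb and Krej\v{c}i\v{r}\'ik \cite{KK}; they found that the root system is complete but need not be a basis. These results do not cover the half-line or a delay.

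For the leaky neuron on the half-line, the reset is a singular perturbation of a harmonic oscillator. Riesz bases for perturbed oscillators were obtained by Adduci and Mityagin \cite{AM} and, for perturbations in the sense of forms, by Mityagin and Siegl \cite{MS}. The latter require matrix elements of order $(mn)^{-\alpha}$ with $\alpha>0$. The matrix elements of the reset are of order $m^{1/4}n^{-1/4}$ and do not decay along the diagonal. By b), the conclusion can indeed fail.

We estimate the Gram matrix of the eigenfunctions directly. The eigenfunctions of the generator and of its adjoint coincide below the reset. Hence the Gram matrix is determined by biorthogonality up to an integral over $[v_r,\theta]$. As in \cite{MS}, a factorized bound on the entries is then converted into a norm bound by the Schur test. No asymptotics of the drift at infinity are needed.

Completeness is based on a theorem of M.~G.~Krein. Recall that a function is of \emph{bounded type} in a domain if it is a quotient of two bounded analytic functions there.

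\begin{criterion}[{\cite[Lecture 16]{Levin}}]\label{crit.Krein}
An entire function that is of bounded type in the upper and in the lower half-plane has finite exponential type.
\end{criterion}

This is an established tool in completeness problems; see \cite{BY} for rank one perturbations of self-adjoint operators. The delay produces a factor $e^{\lambda\tau}$, which is not of bounded type in these half-planes, so we work in quadrants.

Section \ref{sec.def} introduces the operator, its resolvent and its eigenvectors. The general results are stated and proved in Section \ref{sec.main}, and the lemmas they use are proved in Section \ref{sec.lem}. Particular neuron models are treated in Section \ref{sec.ex}. Section \ref{sec.concl} comments on the scope of the results.

\section{The operator and preliminary facts}\label{sec.def}

We assume that $b$ is real and Lipschitz on bounded subsets of $(v_{\min},\theta]$. Put
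\[
a=\theta-v_r,\quad \ell=\theta-v_{\min},\quad \beta(x)=\tfrac12\,b(\theta-x),\quad \varphi(x)=\exp\Big(-\int_0^x\beta\Big).
\]
Thus $0<a<\ell\leq\infty$ and $c=1/\varphi(a)$. The substitution $p(\theta-x,t)=\varphi(x)u(x,t)$ turns \eqref{FP} into
\[
\partial_tu=-Lu+c\,\nu(t-\tau)\,\delta(x-a),\qquad u(0,t)=0,\qquad \nu(t)=\partial_xu(0,t),
\]
where $Lu=-u''+qu$ and $q=\beta^2-\beta'$. We write $\|\cdot\|$, $\|\cdot\|_-$ and $\|\cdot\|_+$ for the $L^2$ norms on $(0,\ell)$, $(0,a)$ and $(a,\ell)$. The letter $C$ denotes positive constants. For the facts from Sturm--Liouville theory used below we refer to \cite{Teschl}.

Let $A\geq0$ be the self-adjoint operator in $L^2(0,\ell)$ given by the form $\|u'+\beta u\|^2$ with $u(0)=0$. It acts as $L$. If $\ell=\infty$, then $L$ is limit point at infinity, because it is non-negative \cite{Hartman}. We say that $u$ satisfies the \emph{condition at $\ell$} if $(u'+\beta u)(\ell)=0$ when $\ell<\infty$, and if $u,Lu\in L^2$ near infinity when $\ell=\infty$. Our standing assumption is that
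\begin{equation}\label{ass.1}
A \text{ has compact resolvent.}
\end{equation}
This is automatic for $\ell<\infty$. It also holds if $b(v)\to+\infty$ as $v\to-\infty$, since $\|u'+\beta u\|\,\|u\|\geq\int\beta|u|^2$ for test functions $u$. Let $\mu_j$ be the eigenvalues of $A$ and $n_A$ their counting function. In Theorem \ref{thm.exp} only, we also assume
\begin{equation}\label{ass.2}
\log n_A(\varrho)=o(\varrho),\qquad \varrho\to\infty.
\end{equation}
This holds if $\ell<\infty$, or if $q(x)\geq x^\varepsilon$ for some $\varepsilon>0$ and all large $x$.

Following \cite{FVM}, we record the refractory neurons by $r(s,t)=\nu(t-s)$, $0<s<\tau$. The state space is
\[
\HH=\begin{cases}L^2(0,\ell),&\tau=0,\\ L^2\big((0,\ell),\chi^{-1}\dd x\big)\oplus L^2(0,\tau),&\tau>0,\end{cases}
\qquad \chi(x)=\int_0^{\min\{x,a\}}\varphi^{-2}.
\]
In terms of $p$, the weight is the reciprocal of the Gibbs density $\varphi^2$ for $\tau=0$, and the reciprocal of the stationary density $\varphi^2\chi$ for $\tau>0$. In both cases the norm $\|\cdot\|_*$ of the first component satisfies
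\begin{equation}\label{norms}
C^{-1}\|u\|\leq\|u\|_*\leq C\|(A+1)^{\frac12}u\|.
\end{equation}
We define
\[
T(u,r)=(Lu,r'),
\]
where $Lu$ is computed off the point $a$. The domain consists of the pairs $(u,r)\in\HH$ such that $u$ and $r$ are locally absolutely continuous, so is $u'$ on each side of $a$, $(Lu,r')\in\HH$, $u$ satisfies the condition at $\ell$, and
\begin{equation}\label{BC}
u(0)=0,\qquad r(0)=u'(0),\qquad u'(a+)-u'(a-)=-c\,r(\tau).
\end{equation}
For $\tau=0$, second components are omitted throughout and $r(0)=r(\tau)$ stands for $u'(0)$. The generator of \eqref{FP} is $-T$. The domain contains all test functions supported away from $a$ and the endpoints, so it is dense.

We write $k=\sqrt\lambda$ for the principal branch. For $\lambda\notin\spec A$ let $R_0(\lambda)=(A-\lambda)^{-1}$, let $G_\lambda$ be its Green function with pole at $a$, and let $\psi_\lambda$ be the solution of $L\psi=\lambda\psi$ with $\psi_\lambda(0)=1$ that satisfies the condition at $\ell$. Then $(R_0f)'(0)=\int\psi_\lambda f$, $(R_0f)(a)=\int G_\lambda f$, and
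\begin{equation}\label{psi.G}
\psi_\lambda=\psi_{-1}+(\lambda+1)R_0(\lambda)\psi_{-1},\qquad G_\lambda=G_{-1}+(\lambda+1)R_0(\lambda)G_{-1}.
\end{equation}
For $y\in\Dom(A)$, interpolation on a bounded interval gives
\[
|y'(0)|\leq C\|y\|^{\frac14}\|(A+1)y\|^{\frac34},\qquad |y(a)|\leq C\|y\|^{\frac34}\|(A+1)y\|^{\frac14}.
\]
Therefore, as $\lambda\to\infty$ in any region $|\arg\lambda|\geq\varepsilon>0$,
\begin{equation}\label{sector}
\|\psi_\lambda\|=O(|\lambda|^{-\frac14}),\quad \|G_\lambda\|=O(|\lambda|^{-\frac34}),\quad \|G_\lambda\|_*=O(1),\quad \|R_0(\lambda)f\|_*\to0.
\end{equation}
The last two relations follow from \eqref{norms}, \eqref{psi.G} and $G_{-1}\in\Dom(A^{1/2})$.

The equation $(T-\lambda)(u,r)=F=(f,g)$ is equivalent to
\begin{equation}\label{system}
\begin{aligned}
&u=R_0(\lambda)f+c\,r(\tau)G_\lambda,\qquad r(0)=\int_0^\ell\psi_\lambda f+c\,r(\tau)\psi_\lambda(a),\\
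&r(s)=r(0)e^{\lambda s}+\int_0^se^{\lambda(s-s')}g(s')\,\dd s'.
\end{aligned}
\end{equation}
Set
\[
D(\lambda)=1-ce^{\lambda\tau}\psi_\lambda(a),\quad V_\lambda=\big(ce^{\lambda\tau}G_\lambda,\,e^{\lambda s}\big),\quad \Lambda_\lambda(F)=\int_0^\ell\psi_\lambda f+\int_0^\tau e^{-\lambda s}g.
\]
Solving \eqref{system}, we find $D(\lambda)r(\tau)=e^{\lambda\tau}\Lambda_\lambda(F)$. So the eigenvalues of $T$ outside $\spec A$ are the zeros of $D$, and elsewhere $R(\lambda)=(T-\lambda)^{-1}$ is given by
\begin{equation}\label{res}
R(\lambda)F=\Big(R_0(\lambda)f,\ -\int_s^\tau e^{\lambda(s-s')}g(s')\,\dd s'\Big)+\frac{\Lambda_\lambda(F)}{D(\lambda)}\,V_\lambda.
\end{equation}
By Lemma \ref{lem.Weyl} below, $D(\lambda)\to1$ as $\lambda\to-\infty$. Hence $T$ is closed and has compact resolvent. Its spectrum is symmetric with respect to $\R$. We denote the Riesz projections by $P_\lambda$, and ``simple'' always refers to the algebraic multiplicity. A simple zero $\lambda\notin\spec A$ of $D$ is a simple eigenvalue, and
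\begin{equation}\label{P.D}
P_\lambda F=-\frac{\Lambda_\lambda(F)}{D'(\lambda)}\,V_\lambda.
\end{equation}

For $\tau=0$, \eqref{sector}, \eqref{res} and Lemma \ref{lem.Weyl} give $\|R(\lambda)\|=O(|\lambda|^{-1})$ as $\lambda\to\infty$ with $|\arg\lambda|\geq\varepsilon$. Thus $e^{-tT}$ is an analytic semigroup. For $\tau>0$ we use the relative entropy computation, cf.~\cite{CCP,FVM}. Put $h=u/(\varphi\chi)$ and
\[
J=\varphi\,(u'+\beta u)=1_{(0,a)}h+\varphi^2\chi h'.
\]
Then $h\in W^{1,2}(0,a)$ by Hardy's inequality, $Lu=-J'/\varphi$, $J(0)=h(0)=r(0)$, and $J$ jumps by $-r(\tau)$ at $a$. Integration by parts yields
\[
\Re\langle T(u,r),(u,r)\rangle_{\HH}=\int_0^\ell\varphi^2\chi|h'|^2+\tfrac12|h(a)-r(\tau)|^2\geq0.
\]
By the Lumer--Phillips theorem, $e^{-tT}$ is a contraction semigroup.

We next describe the eigenvectors. Let $S$ and $S_a$ solve $Ly=\lambda y$ with $S(0)=S_a(a)=0$ and $S'(0)=S_a'(a)=1$. On bounded intervals and for $|k|\geq1$,
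\begin{equation}\label{S.as}
kS(x)=\sin kx+O\big(|k|^{-1}e^{|x\Im k|}\big),\qquad S'(x)=\cos kx+O\big(|k|^{-1}e^{|x\Im k|}\big),
\end{equation}
and the same holds for $S_a$ with $x-a$ on the right. With $\gamma=ce^{\lambda\tau}$, set
\begin{equation}\label{uw}
u_\lambda=k\,\big(S-\gamma\,1_{(a,\ell)}S_a\big),\qquad w_\lambda=k\,(S-\gamma S_a),\qquad U_\lambda=(u_\lambda,\,ke^{\lambda s}).
\end{equation}
The factor $k$ is a normalization, and we omit it for $\lambda\leq0$. Then $u_{\bar\lambda}=\overline{u_\lambda}$ and $w_{\bar\lambda}=\overline{w_\lambda}$. Note that $u_\lambda=w_\lambda$ on $(a,\ell)$. Since $S_a(0)=-S(a)$, we have $w_\lambda(0)=\gamma w_\lambda(a)$.

A number $\lambda$ is an eigenvalue if and only if $u_\lambda$ satisfies the condition at $\ell$, and then $U_\lambda$ spans the eigenspace. In that case put
\[
W_\lambda(f,g)=\int_0^\ell fw_\lambda+w_\lambda(0)\int_0^\tau e^{-\lambda s}g,\qquad N_\lambda=W_\lambda(U_\lambda).
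\]
For $(u,r)\in\Dom(T)$, integration by parts and \eqref{BC} give
\[
W_\lambda\big((T-\lambda)(u,r)\big)=r(\tau)\big(e^{-\lambda\tau}w_\lambda(0)-c\,w_\lambda(a)\big)=0.
\]
Consequently
\begin{equation}\label{biorth}
W_\lambda(U_{\lambda'})=0\quad\text{for eigenvalues }\lambda'\neq\lambda,
\end{equation}
and if $N_\lambda\neq0$, then $\lambda$ is simple and
\begin{equation}\label{P.N}
P_\lambda F=N_\lambda^{-1}W_\lambda(F)\,U_\lambda.
\end{equation}

Finally, let $y\neq0$ solve $Ly=\lambda y$ on $(a,\ell)$ and satisfy the condition at $\ell$. The functions
\[
m_+(\lambda)=\frac{y'(a)}{y(a)},\qquad m_-(\lambda)=-\frac{u_\lambda'(a+)}{u_\lambda(a)}=\frac{\gamma-S'(a)}{S(a)}
\]
are meromorphic in $\C$ and real on $\R$. Unless $u_\lambda(a)=u'_\lambda(a+)=0$, the eigenvalue equation reads $m_+=-m_-$, the value $\infty$ being allowed. We recall the identities
\begin{equation}\label{Herglotz}
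\frac{\Im m_+(\lambda)}{\Im\lambda}=\frac{\|y\|_+^2}{|y(a)|^2},\qquad \frac{\Im(-1/m_+(\lambda))}{\Im\lambda}=\frac{\|y\|_+^2}{|y'(a)|^2},
\end{equation}
whose left sides are read as derivatives when $\lambda$ is real.

\section{Main results}\label{sec.main}

We begin by locating the large eigenvalues. Put
\[
d(k)=1-ce^{\ii ka}.
\]

\begin{proposition}\label{prop.loc}
Let \eqref{ass.1} hold.
\begin{enumerate}[\upshape(i)]
\item Let $\tau=0$, $\ell=\infty$ and $c\neq1$. There is $K$ such that all eigenvalues with $|\lambda|>K$ are simple and
\begin{equation}\label{window}
\sup_{\kappa\in\R}\ \sum_{|\lambda|>K,\ \kappa\leq\Re k\leq\kappa+1}|N_\lambda|^{-1}<\infty.
\end{equation}
For $c<1$ they are positive. For $c>1$ they are positive except for two sequences $\lambda_n$, $\overline{\lambda_n}$, $n\geq n_0$, with
\begin{equation}\label{as.0}
\sqrt{\lambda_n}=\frac{2\pi n+\ii\log c}{a}+o(1).
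\end{equation}
\item Let $\tau>0$. The eigenvalues of large modulus are simple. They are positive except for two sequences $\lambda_n$, $\overline{\lambda_n}$, $n\geq n_0$, with
\begin{gather}
\tau\lambda_n=2\pi\ii n+(1-\ii)\,a\sqrt{\frac{\pi n}{\tau}}-\frac{a^2}{2\tau}-\log c+o(1),\label{as.tau}\\
C^{-1}n^{-\frac12}e^{\tau\Re\lambda_n}\leq\|P_{\lambda_n}\|\leq Ce^{\tau\Re\lambda_n}.\label{P.tau}
\end{gather}
There are at most $n_A(\varrho)+C$ eigenvalues in $[0,\varrho]$, and $\|P_\lambda\|\leq C\lambda^{3/2}$ for large positive eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $\Im\lambda\geq0$.

(i) We have $|d|\geq|1-c|$ on $\R$. Apply Lemma \ref{lem.real} with $\delta=|1-c|$ and decrease $\eta$ so that $\eta<|\log c|/a$. The lemma shows that the large eigenvalues with $\Im k\leq\eta$ are positive and simple, and that their contribution to \eqref{window} is bounded.

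For $\Im k\geq\eta$, Lemma \ref{lem.Weyl} gives $D(k^2)=d(k)+o(1)$ as $k\to\infty$. If $c<1$, then $|d|\geq1-c$ there, so $D$ has no large zeros. Let $c>1$. The zeros $(2\pi n+\ii\log c)/a$ of $d$ are simple, with $d'=-\ii a$, and $d$ is bounded away from $0$ outside discs of any fixed radius around them. Rouch\'e's theorem gives \eqref{as.0} and simplicity. Cauchy's estimate gives $2kD'(\lambda)\to-\ii a$ along $\lambda=\lambda_n$.

At these eigenvalues $U_\lambda=kV_\lambda$ and $W_\lambda=w_\lambda(0)\Lambda_\lambda$. By \eqref{P.D}, $\Lambda_\lambda(V_\lambda)=-D'(\lambda)$. Also $w_\lambda(0)=ckS(a)\to\ii(c^2-1)/2$. Hence
\[
N_{\lambda_n}=-w_{\lambda_n}(0)\sqrt{\lambda_n}\,D'(\lambda_n)\longrightarrow-\frac a4\,(c^2-1)\neq0,
\]
and \eqref{window} follows.

(ii) For $\pi/4\leq\arg\lambda\leq\pi$, Lemma \ref{lem.Weyl} gives $\psi_\lambda(a)=e^{\ii ka+\varepsilon(\lambda)}$, where $\varepsilon$ is analytic and tends to $0$ at infinity. So $D(\lambda)=0$ means that
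\begin{equation}\label{quant}
\tau\lambda+\ii ak+\log c+\varepsilon(\lambda)=2\pi\ii n
\end{equation}
for some $n\in\Z$. For a large solution, $n$ is large and positive and $\tau\lambda-2\pi\ii n=O(\sqrt n)$. By Rouch\'e's theorem, \eqref{quant} has exactly one solution $\lambda_n$ in the disc $|\tau\lambda-2\pi\ii n|<n$ for large $n$. Completing the square gives
\[
\sqrt{\lambda_n}=(1+\ii)\sqrt{\frac{\pi n}{\tau}}-\frac{\ii a}{2\tau}+o(1),
\]
and inserting this into \eqref{quant} gives \eqref{as.tau}. Moreover $D'(\lambda_n)\to-\tau$. For $\lambda=\lambda_n$, \eqref{norms} and \eqref{sector} give $\|\Lambda_\lambda\|\leq C$ and $\|V_\lambda\|_{\HH}\leq Ce^{\tau\Re\lambda}$. On the other hand,
\[
\|\Lambda_\lambda\|\,\|V_\lambda\|_{\HH}\geq\|e^{-\lambda s}\|_{L^2(0,\tau)}\|e^{\lambda s}\|_{L^2(0,\tau)}=\frac{\sinh(\tau\Re\lambda)}{\Re\lambda}.
\]
Now \eqref{P.tau} follows from \eqref{P.D}.

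Next let $\lambda$ be large with $|\arg\lambda|\leq\pi/4$. By \eqref{S.as}, $u'_\lambda(a+)\neq0$ and $1/m_-=O(e^{-\tau|\lambda|/2})$ within distance $1$ of this sector. Hence $(1/m_-)'$ obeys the same bound in the sector. The eigenvalues are the zeros of $H=-1/m_+-1/m_-$. The Sobolev inequality on a fixed interval to the right of $a$, together with $Ly=\lambda y$, gives
\begin{equation}\label{trace}
|y'(a)|\leq C|\lambda|\,\|y\|_+.
\end{equation}
We use \eqref{Herglotz} for the first term of $H$ and integrate $(1/m_-)'$ from $\Re\lambda$ to $\lambda$ for the second. This gives
\[
\frac{\Im H(\lambda)}{\Im\lambda}\geq C^{-1}|\lambda|^{-2}-Ce^{-\tau|\lambda|/3}>0,
\]
and likewise $H'>0$ on the real axis. So the zeros are real, and there is at most one between consecutive poles. The poles are the eigenvalues of $L$ on $(a,\ell)$ with $y'(a)=0$. Decoupling $A$ at $a$ changes its resolvent by an operator of rank at most $2$, so their counting function is at most $n_A+2$.

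For a large positive eigenvalue put $B=\|u_\lambda\|_+$. By \eqref{trace}, $\gamma\leq CkB$. On $(0,a)$ we have $|u_\lambda|\leq C\min\{1,kx\}$ and $|w_\lambda|\leq C\gamma$. Since $\gamma$ grows exponentially,
\begin{equation}\label{real.est}
N_\lambda=B^2+O(k\gamma)\geq\tfrac12B^2,\qquad \|U_\lambda\|_{\HH}\leq Ck^2B,\qquad\|W_\lambda\|\leq CkB.
\end{equation}
By \eqref{P.N}, $\lambda$ is simple and $\|P_\lambda\|\leq Ck^3$.
\end{proof}

The completeness theorem does not use this localization and needs no restriction on $c$, $\ell$ or $\tau$.

\begin{theorem}\label{thm.compl}
Let \eqref{ass.1} hold. Then the root vectors of $T$ are complete in $\HH$, and so are those of $T^*$.
\end{theorem}

\begin{proof}
For $F,\Phi\in\HH$ put $E(\lambda)=\langle R(\lambda)F,\Phi\rangle_{\HH}$. If $\Phi$ is orthogonal to the root vectors of $T$, then $E$ is entire for every $F$. If $F$ is orthogonal to the root vectors of $T^*$, that is, if $P_\lambda F=0$ for all $\lambda$, then $E$ is entire for every $\Phi$. Since $R(\lambda)$ is injective and has dense range, it is enough to prove that $E=0$ whenever $E$ is entire. We verify the assumptions of Lemma \ref{lem.entire}.

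A function $\langle R_0(\lambda)f_1,f_2\rangle$ is a linear combination of Herglotz functions, so it is of bounded type in the upper and lower half-planes. A bounded functional on $\Dom(A)$ has the form $\langle(A+1)\,\cdot\,,f_2\rangle$. Its value at $R_0(\lambda)f_1$ is
\[
\langle f_1,f_2\rangle+(\lambda+1)\langle R_0(\lambda)f_1,f_2\rangle,
\]
which is again of bounded type. By \eqref{norms}, \eqref{psi.G} and \eqref{res}, $E$ is a rational expression in such functions and in entire functions of exponential type. An entire function of exponential type becomes bounded in the quadrant with bisector $\arg\lambda=\vartheta$ after multiplication by $\exp(-Ce^{-\ii\vartheta}\lambda)$. Thus $E$ is of bounded type in each of the four open quadrants.

Let $\lambda\to\infty$ along a ray in $\Re\lambda<0$. Then $\psi_\lambda(a)\to0$ and $D\to1$ by Lemma \ref{lem.Weyl}. By \eqref{sector}, $r(\tau)=e^{\lambda\tau}\Lambda_\lambda(F)/D(\lambda)\to0$. From \eqref{system} we get $r(0)\to0$ and then $R(\lambda)F\to0$ in $\HH$. Hence $E\to0$. For $\tau=0$ the same argument works on every ray except $\R_+$.

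For $\tau>0$, consider a ray with $0<|\arg\lambda|<\pi/2$. The first term of \eqref{res} and $\Lambda_\lambda(F)$ are bounded, and $\|V_\lambda\|_{\HH}\leq C|e^{\lambda\tau}|$. By Lemma \ref{lem.Weyl}, $|D(\lambda)|\geq C^{-1}|e^{\lambda\tau}|e^{-a|k|}$ for large $\lambda$. So $E=O(e^{a|k|})$ on this ray, and Lemma \ref{lem.entire} applies.
\end{proof}

\begin{remark}\label{rem.core}
The resolvent maps the span of the root vectors into itself. Hence this span is also dense in $\Dom(T)$ in the graph norm.
\end{remark}

\begin{theorem}\label{thm.RB}
Let \eqref{ass.1} hold.
\begin{enumerate}[\upshape(i)]
\item If $\tau=0$ and $\ell=\infty$, the root system of $T$ contains a Riesz basis of $\HH$ if and only if $c\neq1$.
\item If $\tau>0$, the root system of $T$ contains no Schauder basis of $\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
A basis of root vectors must contain an eigenvector for each simple eigenvalue $\lambda$, since $P_\lambda$ annihilates all other root vectors. The corresponding coordinate projection is $P_\lambda$. The coordinate projections of a Schauder basis are uniformly bounded, so (ii) follows from \eqref{as.tau} and \eqref{P.tau}. In the rest of the proof, $\tau=0$ and $\ell=\infty$.

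\smallskip
\emph{The case $c\neq1$.} Take $K\geq1$ as in Proposition \ref{prop.loc}(i), and put $\omega_\lambda=|N_\lambda|^{-1/2}$ for the eigenvalues with $|\lambda|>K$. For a finitely supported sequence $\xi=(\xi_\lambda)$ let
\[
u[\xi]=\sum\xi_\lambda\omega_\lambda u_\lambda,\qquad w[\xi]=\sum\xi_\lambda\omega_\lambda w_\lambda.
\]
The numbers $k=\sqrt\lambda$ lie in a horizontal strip. So on $(0,a)$
\[
u_\lambda=\sin kx+O(|k|^{-1}),\qquad w_\lambda=\sin kx-c\sin k(x-a)+O(|k|^{-1}).
\]
By \eqref{window}, Lemma \ref{lem.Schur} applies to the main terms. Also $\sum\omega_\lambda^2|k|^{-2}<\infty$, so the Cauchy--Schwarz inequality applies to the remainders. We obtain
\[
\|u[\xi]\|_-+\|w[\xi]\|_-\leq C\|\xi\|_{\ell^2}.
\]
On $(a,\infty)$ the two sums coincide. Therefore, by \eqref{biorth},
\[
\|u[\xi]\|_+^2=\|w[\xi]\|_+^2=\sum_\lambda\xi_\lambda\overline{\xi_{\bar\lambda}}\,\frac{N_\lambda}{|N_\lambda|}-\int_0^au[\xi]\,\overline{w[\xi]}\leq C\|\xi\|_{\ell^2}^2.
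\]
Thus $\|u[\xi]\|+\|w[\xi]\|\leq C\|\xi\|_{\ell^2}$. With $\xi'_\lambda=\overline{\xi_\lambda}\,|N_\lambda|/N_\lambda$, \eqref{biorth} also gives
\[
\|\xi\|_{\ell^2}^2=\int_0^\infty u[\xi]\,w[\xi']\leq C\,\|u[\xi]\|\,\|\xi\|_{\ell^2}.
\]
Hence $\{\omega_\lambda u_\lambda\}$ is a Riesz basis of its closed span. By Theorem \ref{thm.compl}, this span is the kernel of the finite rank projection $\sum_{|\lambda|\leq K}P_\lambda$. Adding bases of the remaining root subspaces gives a Riesz basis of $\HH$.

\smallskip
\emph{The case $c=1$.} We show that the normalized eigenvectors belonging to simple eigenvalues satisfy no Bessel inequality. Fix $0<\varepsilon\leq1/(16a)$. Let $\kappa_n=2\pi n/a$ and $\Omega=\{z:|z-2\varepsilon|<\varepsilon\}$, and put
\[
H_n^\pm(z)=\kappa_n^{-1}m_\pm\big((\kappa_n+z)^2\big),\qquad H_n=H_n^++H_n^-.
\]
By \eqref{S.as}, $H_n^-\to\tan(az/2)$ uniformly in a neighbourhood of $\overline\Omega$. So for large $n$ we have $\Re(H_n^-)'>0$ in $\Omega$, and hence $\Im H_n^->0$ in the upper half of $\Omega$. There also $\Im H_n^+>0$ by \eqref{Herglotz}, and $H_n^+\to\ii$ by Lemma \ref{lem.Weyl}. Thus $-1/H_n$ tends to $-1/(\ii+\tan(az/2))$. On the real diameter of $\Omega$, the imaginary part of this limit is $\cos^2(az/2)\geq1/2$. By Lemma \ref{lem.mass}, for large $n$ the zeros $z_j\in(\varepsilon,3\varepsilon)$ of $H_n$ satisfy
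\begin{equation}\label{mass}
\sum_j\frac1{H_n'(z_j)}\geq\frac\varepsilon7.
\end{equation}

Each $(\kappa_n+z_j)^2$ is an eigenvalue; let $u_j$ be the eigenfunction \eqref{uw}. We have $|d(\kappa_n+z_j)|\geq a\varepsilon/2$. By Lemma \ref{lem.real}, for large $n$ these eigenvalues are simple and $\|u_j\|^2\leq2\|u_j\|_+^2$. By \eqref{S.as}, $0<u_j(a)\leq4a\varepsilon$. So \eqref{Herglotz} gives
\[
H_n'(z_j)\geq(H_n^+)'(z_j)\geq\frac{2\|u_j\|_+^2}{u_j(a)^2}\geq\frac{\|u_j\|^2}{16a^2\varepsilon^2}.
\]
Let $f_n=1_{(0,a)}\sin\kappa_nx$. Then $\|f_n\|^2=a/2$, and $\langle u_j,f_n\rangle\geq a/2-3a^2\varepsilon-o(1)\geq a/4$. Using \eqref{mass}, for large $n$ we get
\[
\sum_j\frac{|\langle f_n,u_j\rangle|^2}{\|u_j\|^2}\geq\frac{a^2}{16}\cdot\frac1{16a^2\varepsilon^2}\cdot\frac\varepsilon7=\frac1{1792\,\varepsilon}.
\]
Since $\varepsilon$ is arbitrarily small, no Riesz basis contains all these eigenvectors.
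\end{proof}

For $\tau=0$, $\ell=\infty$ and $c\neq1$, it follows that $e^{-tT}F=\sum_\lambda e^{-tT}P_\lambda F$, with unconditional convergence for every $F\in\HH$ and $t\geq0$. The next theorem covers the remaining cases.

For $\tau>0$ and $F\in\Dom(T)$, let $\nu_F(t)$ be the value at $s=0$ of the second component of $e^{-tT}F$. For $t\geq\tau$ this component equals $\nu_F(t-s)$, so $\|\nu_F\|_{L^2(t-\tau,t)}\leq\|F\|_{\HH}$. By continuity, the firing rate $\nu_F\in L^2_{\rm loc}[0,\infty)$ is defined for every $F\in\HH$.

\begin{theorem}\label{thm.exp}
Let \eqref{ass.1} and \eqref{ass.2} hold.
\begin{enumerate}[\upshape(i)]
\item If $\tau=0$, there are radii $\varrho_j\to\infty$ such that $\sum_{|\lambda|<\varrho_j}e^{-tT}P_\lambda\to e^{-tT}$ in operator norm for every $t>0$.
\item If $\tau>0$, then $\sum_\lambda\|e^{-tT}P_\lambda\|<\infty$ if and only if $t>\tau$, and in that case $\sum_\lambda e^{-tT}P_\lambda=e^{-tT}$. For $0\leq t<\tau$, the terms $e^{-tT}P_\lambda F$ are unbounded for all $F$ in a dense $G_\delta$ subset of $\HH$.
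\item If $\tau>0$, then $\nu_F=\sum_\lambda\nu_{P_\lambda F}$ for every $F\in\HH$. The series converges absolutely and locally uniformly for $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use Hayman's theorem, see \cite{Hayman} or \cite[Lecture 15]{Levin}. It states that if $f\not\equiv0$ is bounded and analytic in the upper half-plane, then there is a constant $\sigma$ such that $\log|f(\lambda)|=\sigma\Im\lambda+o(|\lambda|)$, uniformly in $\arg\lambda$, as $|\lambda|\to\infty$ outside a set of finite logarithmic measure.

By the proof of Theorem \ref{thm.compl}, $D$ is a quotient of two such functions, and $D\to1$ along the imaginary axis. So $\log|D(\lambda)|=o(|\lambda|)$ for non-real $\lambda$ with $|\lambda|=\varrho$ outside a set of finite logarithmic measure. We also exclude those $\varrho$ for which $|\varrho-\mu_j|<j^{-2}$ for some $j$. The remaining radii form an unbounded set, on which $\dist(\varrho,\spec A)\geq e^{-o(\varrho)}$ by \eqref{ass.2}.

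By \eqref{psi.G} and \eqref{res}, $\|R(\lambda)\|\leq e^{o(\varrho)}$ at the non-real points of these circles, and hence on the whole circles. Up to a constant factor, $e^{-tT}-\sum_{|\lambda|<\varrho}e^{-tT}P_\lambda$ is the integral of $e^{-t\lambda}R(\lambda)$ over the boundary of $\{|\lambda|>\varrho,\ |\arg\lambda|<\pi/4\}$. Its norm is therefore at most $\exp(-t\varrho/\sqrt2+o(\varrho))$.

(ii) By Proposition \ref{prop.loc}(ii) and \eqref{ass.2}, the sum over the real eigenvalues converges for every $t>0$. Since $\Re\lambda_n\asymp\sqrt n$, \eqref{P.tau} shows that $\sum_ne^{-t\Re\lambda_n}\|P_{\lambda_n}\|$ converges exactly for $t>\tau$, and that its terms tend to infinity for $t<\tau$. For $t>\tau$ the operator $\sum e^{-tT}P_\lambda$ agrees with $e^{-tT}$ on root vectors, and hence everywhere by Theorem \ref{thm.compl}. For $t<\tau$ we apply the Banach--Steinhaus theorem.

(iii) For a large eigenvalue, $\nu_{P_\lambda F}(t)=e^{-\lambda t}\nu_{P_\lambda F}(0)$. If $\lambda$ is not real, then $\nu_{P_\lambda F}(0)=-\Lambda_\lambda(F)/D'(\lambda)$. If it is real, then $\nu_{P_\lambda F}(0)=kW_\lambda(F)/N_\lambda$. In the first case $\|\Lambda_\lambda\|\leq C$ and $D'(\lambda)\to-\tau$. In the second we have \eqref{real.est} and $B\geq\gamma/(Ck)$. So in both cases $|\nu_{P_\lambda F}(0)|\leq C\|F\|_{\HH}$.

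Since $\sum e^{-t\Re\lambda}<\infty$ for $t>0$, the series converges as stated. It defines a bounded map from $\HH$ to $C[t_0,t_1]$ whenever $0<t_0<t_1$. This map agrees with $F\mapsto\nu_F$ on root vectors, and Theorem \ref{thm.compl} concludes the proof.
\end{proof}

\section{Technical lemmas}\label{sec.lem}

The first lemma is a version of the familiar high energy asymptotics of the Weyl solution. We give a proof because we need it at a fixed distance from the real $k$-axis, with no information on $q$ at infinity.

\begin{lemma}\label{lem.Weyl}
Let $\lambda\to\infty$ with $0<\arg\lambda\leq\pi$. Assume that $\Im k\to\infty$, or that $\ell=\infty$ and $\Im k\geq\eta$ for a fixed $\eta>0$. Then, uniformly,
\[
\psi_\lambda(a)=e^{\ii ka}(1+o(1)),\qquad\psi_\lambda'(a)=\ii ke^{\ii ka}(1+o(1)).
\]
\end{lemma}

\begin{proof}
Fix $X_0\in(a,\ell)$. Let $X=X_0$ if $\ell<\infty$, and let $X\geq X_0$ be arbitrary if $\ell=\infty$. Choose a smooth $\zeta$ with $\zeta=1$ on $[0,X]$ and $\zeta=0$ beyond some $X'<\ell$. For $\ell=\infty$ we use translates of one cut-off, so that the constants $C$ below do not depend on $X$.

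Let $e$ solve $Le=\lambda e$ with the same Cauchy data at $X'$ as $e^{\ii kx}$. The Volterra equation gives, on $[0,X']$,
\[
e(x)=e^{\ii kx}\big(1+O_X(|k|^{-1})\big),\qquad e'(x)=\ii ke^{\ii kx}\big(1+O_X(|k|^{-1})\big).
\]
Put $y=R_0(\lambda)(-2\zeta'e'-\zeta''e)$. Then $\zeta e-y=e(0)\psi_\lambda$. For $t\geq0$ we have $|k^2-t^2|=|k+t|\,|k-t|\geq|k|\Im k$. Since $A\geq0$, it follows that
\[
\|y\|\leq\frac{Ce^{-X\Im k}}{\Im k}
\]
once $|k|$ is large in terms of $X$.

On $[0,X]$, $y$ is a multiple of $S$. By \eqref{S.as}, $\int_a^{X_0}|e^{\ii kx}kS|^2\geq(X_0-a)/4-O(|k|^{-1})$. Therefore
\[
|kS(a)|+|S'(a)|\leq Ce^{a\Im k}\leq C\|kS\|_{L^2(a,X_0)},
\]
and so $|y(a)|+|y'(a)/k|\leq C\|y\|$. The relative errors in the statement are thus at most
\[
O_X(|k|^{-1})+\frac{Ce^{-(X-a)\Im k}}{\Im k}.
\]
This tends to $0$ in the first case. In the second case, let $k\to\infty$ and then $X\to\infty$.
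\end{proof}

\begin{lemma}\label{lem.entire}
Let $E$ be entire and of bounded type in each of the four open quadrants. Assume that $E=O(e^{a|\lambda|^{1/2}})$ on all but finitely many rays from the origin, and that $E\to0$ on the rays $\arg\lambda=\pm3\pi/4$. Then $E=0$.
\end{lemma}

\begin{proof}
Write $E(\lambda)=E_0(\lambda^2)+\lambda E_1(\lambda^2)$ with entire $E_0$ and $E_1$. The two branches of the square root map the upper half-plane onto two opposite quadrants, and likewise the lower half-plane. So $E_0$ and $E_1$ are of bounded type in both half-planes. By Criterion \ref{crit.Krein}, $E$ has order at most $2$.

Divide the plane into sectors of opening less than $\pi/2$ by rays on which the assumed bound holds. In the sector with bisector $\arg\lambda=\vartheta$, apply the Phragm\'en--Lindel\"of theorem to $E(\lambda)\exp(-2a(e^{-\ii\vartheta}\lambda)^{1/2})$. This shows that $E$ has order at most $1/2$. The rays $\arg\lambda=\pm3\pi/4$ bound two sectors of opening less than $2\pi$. A second application of the same theorem shows that $E$ is bounded. So $E$ is constant, and the constant is $0$.
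\end{proof}

The next lemma uses the infinite length of the interval. It controls the weights $N_\lambda^{-1}$ however closely the eigenvalues are spaced.

\begin{lemma}\label{lem.real}
Let $\tau=0$, $\ell=\infty$ and $\delta>0$. There are $\eta>0$ and $\kappa_0$ with the following property. Let $\kappa\geq\kappa_0$ satisfy $|d(\kappa)|\geq\delta$, and let $\Sigma$ be the set of eigenvalues with $|k-\kappa|\leq\eta$. Then every $\lambda\in\Sigma$ is real and simple, and
\[
N_\lambda\geq1,\qquad\|u_\lambda\|^2\leq2\|u_\lambda\|_+^2,\qquad\sum_{\lambda\in\Sigma}N_\lambda^{-1}\leq1.
\]
\end{lemma}

\begin{proof}
By \eqref{S.as}, there is $M$ such that $\|u_\lambda\|_-\leq M$ and $\|w_\lambda\|_-\leq M$ whenever $|k|\geq1$ and $|\Im k|\leq1$. The function $y_\kappa(x)=\sin\kappa x-c\sin\kappa(x-a)$ is a sinusoid of amplitude $|d(\kappa)|$. Hence $\|y_\kappa\|^2_{L^2(a,X)}\geq\delta^2(X-a-1)/2$ for $\kappa\geq1$. Fix $X$ so large that the right side exceeds $(M+2)^2$.

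For $|k-\kappa|\leq\eta\leq1$ and $\kappa\geq2$, \eqref{S.as} gives $\|u_\lambda-y_\kappa\|_{L^2(a,X)}\leq C_X(\eta+\kappa^{-1})$. Choose $\eta$ and $\kappa_0$ so that this is at most $1$. Let $u$ be a convex combination of the functions $u_\lambda$, $\lambda\in\Sigma$, and let $w$ be the same combination of the $w_\lambda$. Then $\|u\|_+\geq M+1$, and $u=w$ on $(a,\infty)$. Therefore
\begin{equation}\label{positive}
\Re\int_0^\infty u\,\overline w\geq(M+1)^2-M^2\geq1.
\end{equation}

First take $u=u_\lambda$. For non-real $\lambda$ the integral vanishes by \eqref{biorth}. So $\lambda$ is real and $N_\lambda\geq1$, and hence $\lambda$ is simple. Also $\|u_\lambda\|_-\leq\|u_\lambda\|_+$. Next, if $\Sigma$ is not empty, put $m=\sum_\Sigma N_\lambda^{-1}$ and take the coefficients $(mN_\lambda)^{-1}$. By \eqref{biorth}, the integral in \eqref{positive} equals $1/m$. Hence $m\leq1$.
\end{proof}

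The following is a weighted form of the Plancherel--P\'olya inequality.

\begin{lemma}\label{lem.Schur}
Let the numbers $k_j$ lie in a horizontal strip, and let $\omega_j>0$ satisfy
\[
\sup_{\kappa\in\R}\ \sum_{\kappa\leq\Re k_j\leq\kappa+1}\omega_j^2<\infty.
\]
Then $\big\|\sum_j\xi_j\omega_je^{\pm\ii k_jx}\big\|_-\leq C\|\xi\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Take $0\leq\zeta\in C_0^\infty(\R)$ with $\zeta=1$ on $[0,a]$. Let $\mathcal M$ be the Gram matrix of the functions $\omega_je^{\pm\ii k_jx}$ in $L^2(\zeta\,\dd x)$. Two integrations by parts give
\[
|\mathcal M_{jl}|\leq\frac{C\,\omega_j\omega_l}{(1+|\Re k_j-\Re k_l|)^2}.
\]
Hence $\sum_l|\mathcal M_{jl}|\,\omega_l\leq C\omega_j$. Since $\mathcal M$ is Hermitian, the Schur test with the weights $\omega_j$ shows that it is bounded in $\ell^2$.
\end{proof}

\begin{lemma}\label{lem.mass}
Let $\Omega$ be a disc with centre $z_0\in\R$ and radius $\varepsilon$, and let $\Omega_+$ be its upper half. Let $F_n$ be meromorphic in $\Omega$ and real on $\Omega\cap\R$, with $\Im F_n>0$ in $\Omega_+$. Assume that $F_n\to F$ pointwise in $\Omega_+$, where $F$ extends continuously to $\Omega\cap\R$ and $\Im F\geq1/2$ there. Then the residues $-\alpha_{nj}$ of $F_n$ satisfy
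\[
\liminf_{n\to\infty}\sum_j\alpha_{nj}\geq\frac{\varepsilon}{2\pi}.
\]
\end{lemma}

\begin{proof}
The map $\phi(z)=2\varepsilon^2(z-z_0)/(\varepsilon^2+(z-z_0)^2)$ takes $\Omega_+$ conformally onto the upper half-plane. It takes $\Omega\cap\R$ onto $(-\varepsilon,\varepsilon)$, with $0<\phi'\leq2$. The Herglotz functions $F_n\circ\phi^{-1}$ converge pointwise, so their representing measures converge vaguely. On $(-\varepsilon,\varepsilon)$, the $n$-th measure consists of atoms of mass $\phi'(z_{nj})\alpha_{nj}$, where $z_{nj}$ are the poles of $F_n$. The limit measure has density at least $1/(2\pi)$ there. The mass of an open set is lower semicontinuous under vague convergence, and the claim follows.
\end{proof}

\section{Examples}\label{sec.ex}

\subsection{The leaky neuron}
Let $b(v)=I-v$ and $v_{\min}=-\infty$. In terms of $z=v-I=\theta-I-x$,
\[
q=\frac{z^2}4-\frac12,\qquad\log c=\frac a2\,(I-I_*),\qquad I_*:=\frac{v_r+\theta}2.
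\]
Conditions \eqref{ass.1} and \eqref{ass.2} hold. For $\tau=0$ and $I\leq I_*$ we can control all eigenvalues, including the small ones.

\begin{theorem}\label{thm.LIF}
Let $b(v)=I-v$, $v_{\min}=-\infty$ and $\tau=0$.
\begin{enumerate}[\upshape(i)]
\item If $I<I_*$, all eigenvalues are real and simple. There is a self-adjoint operator $\Theta$ with $1-c\leq\Theta\leq1+c$ such that $\Theta^{1/2}T\Theta^{-1/2}$ is self-adjoint.
\item If $I=I_*$, all eigenvalues are real, and the root system contains no Schauder basis.
\item If $I>I_*$, there are infinitely many non-real eigenvalues, and the root system contains a Riesz basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (iii) is contained in Proposition \ref{prop.loc} and Theorem \ref{thm.RB}. Let $I\leq I_*$, so that $c\leq1$ and $|v_r-I|\leq\theta-I$. Let $e_j$ be the real orthonormal Dirichlet eigenfunctions of $L$ on $(0,a)$, with eigenvalues $\sigma_j>0$. We first show that
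\begin{equation}\label{slopes}
|e_j'(0)|\leq|e_j'(a)|.
\end{equation}
We use a form of Durand's Nicholson-type integral for Hermite functions \cite{Durand}, and verify the property that we need. For $\sigma=\sigma_j$ put
\[
g(t)=(t-t^3)^{\frac12}\Big(\frac{1-t}{1+t}\Big)^{\sigma+\frac12},\qquad Z(z)=\int_0^1e^{tz^2/2}\,\frac{g(t)}{t-t^3}\,\dd t.
\]
The function $Z$ is positive, even, and increasing in $|z|$. Let $Q=\sigma+1/2-z^2/4$. Since $2(t-t^3)g'=(1-3t^2-(4\sigma+2)t)\,g$, we have
\[
Z'''+4QZ'+2Q'Z=-2z\int_0^1\partial_t\big(g(t)e^{tz^2/2}\big)\,\dd t=0.
\]
It follows by differentiation that
\[
Z\,(y')^2-Z'yy'+\big(\tfrac12Z''+QZ\big)y^2
\]
is constant for every solution $y(z)$ of $y''+Qy=0$. Evaluating this for $e_j$ at the two endpoints gives $Z(\theta-I)\,e_j'(0)^2=Z(v_r-I)\,e_j'(a)^2$. This proves \eqref{slopes}.

Define $\Theta$ to be the identity on $L^2(a,\infty)$, and on $L^2(0,a)$ put
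\[
\Theta e_j=\Big(1-c\,\frac{e_j'(0)}{e_j'(a)}\Big)e_j.
\]
By \eqref{slopes}, $1-c\leq\Theta\leq1+c$. For a solution of $Ly=\lambda y$ on $(0,a)$, Green's formula reads
\[
(\sigma_j-\lambda)\int_0^aye_j=y(0)e_j'(0)-y(a)e_j'(a).
\]
We have $u_\lambda(0)=0$, $w_\lambda(a)=u_\lambda(a)$ and $w_\lambda(0)=c\,u_\lambda(a)$. Comparing coefficients gives
\[
w_\lambda=\Theta u_\lambda
\]
for $\lambda\notin\{\sigma_j\}$, and by continuity for all $\lambda$.

Suppose that $\lambda$ is a non-real eigenvalue. Then \eqref{biorth} gives $0=\langle u_\lambda,\Theta u_\lambda\rangle\geq\|u_\lambda\|_+^2$. Hence $S(a)=0$, so $\lambda$ is one of the $\sigma_j$, a contradiction. Thus the spectrum is real.

If $c<1$, then $N_\lambda=\langle u_\lambda,\Theta u_\lambda\rangle>0$, so all eigenvalues are simple. The vectors $\Theta^{1/2}u_\lambda$ are orthogonal by \eqref{biorth} and complete by Theorem \ref{thm.compl}. At a real regular point, the resolvent of $\Theta^{1/2}T\Theta^{-1/2}$ is diagonal in this basis with real entries. This proves (i).

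It remains to exclude a Schauder basis for $c=1$. Now $q$ is even about $x=a/2$, and so is the solution $w_\lambda(x)=k(S(x)+S(a-x))$, continued to $\R$. For $\lambda=2j$, $j\in\N$, it is therefore a multiple of the Hermite function $h_{2j}(z)$, normalized in $L^2(\R)$. So $2j$ is an eigenvalue. Put
\[
\alpha=w_\lambda(a/2)=2\sin(ka/2)+O(k^{-1}).
\]
Since $w_\lambda'(a/2)=0$, we have $\|w_\lambda\|_-\leq C|\alpha|$. Stirling's formula gives $h_{2j}(0)^2\asymp k^{-1}$, and hence $\|w_\lambda\|_+^2\asymp\alpha^2k$.

Consecutive numbers $k=\sqrt{2j}$ differ by $O(k^{-1})$. So we can choose $k=2\pi n/a+n^{-3/4}+O(n^{-1})$ with $n\to\infty$. Then $|\alpha|\asymp k^{-3/4}$, and
\[
\|w_\lambda\|\asymp k^{-\frac14},\qquad N_\lambda=\|w_\lambda\|_+^2+O(|\alpha|)\asymp k^{-\frac12},\qquad\|u_\lambda\|\geq\|u_\lambda\|_-\asymp1.
\]
By \eqref{P.N}, these eigenvalues are simple and $\|P_\lambda\|\geq C^{-1}k^{1/4}\to\infty$. As in the proof of Theorem \ref{thm.RB}, this gives (ii).
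\end{proof}

\begin{remark}
An operator that maps the eigenfunctions to those of the adjoint was constructed in \cite{KK} for Brownian motion with jumps on an interval. There its inverse is unbounded.
\end{remark}

\subsection{Quadratic and exponential neurons}
Let $v_{\min}=-\infty$ and $b=I+b_0$, where $b_0(v)=v^2$ or $b_0(v)=-v+\Delta e^{(v-v_T)/\Delta}$ with $\Delta>0$. Threshold and reset are finite. Then $q$ grows like $x^4$ or $x^2$, so \eqref{ass.1} and \eqref{ass.2} hold and all results of Section \ref{sec.main} apply. In particular, for $\tau=0$ the root system contains a Riesz basis for every input except
\[
I_*=-\frac1{\theta-v_r}\int_{v_r}^\theta b_0(v)\,\dd v.
\]
The number of non-real eigenvalues is finite for $I<I_*$ and infinite for $I>I_*$.

\subsection{Reflecting barrier and $L^p$ spaces}
Let $\ell<\infty$ and $1\leq p<\infty$. The paper \cite{FVM} works in the spaces $\mathcal X_p=L^p(0,\ell)\oplus L^p(0,\tau)$; the factor $\varphi$ is immaterial on a bounded interval. Let $T_p$ be defined like $T$, with $\mathcal X_p$ in place of $\HH$.

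\begin{corollary}\label{cor.Lp}
Let $\ell<\infty$, $\tau\geq0$ and $1\leq p<\infty$. The root vectors of $T_p$ are complete in $\mathcal X_p$. Those of its adjoint span a weak-$*$ dense subspace of $\mathcal X_p^*$, which is norm dense if $p>1$. For $\tau>0$, the root system of $T_p$ contains no Schauder basis.
\end{corollary}

\begin{proof}
The root vectors of $T$ and of $T_p$ solve the same ordinary differential equations and have Lipschitz components, so they coincide. The space $\Dom(T)$ embeds continuously and densely into $\mathcal X_p$. Completeness follows from Remark \ref{rem.core}.

The resolvent of $T_p$ is given by \eqref{res} and maps $\mathcal X_p$ into $\HH$. Suppose that $F\in\mathcal X_p$ is annihilated by the root vectors of the adjoint. Then all Riesz projections annihilate $F$, and hence also $R(\lambda_0)F\in\HH$ for a regular point $\lambda_0$. By Theorem \ref{thm.compl}, $F=0$. This gives weak-$*$ density, and norm density for $p>1$ by reflexivity.

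Finally, let $\tau>0$. By \eqref{P.D}, the norm of $P_{\lambda_n}$ in $\mathcal X_p$ is at least
\[
C^{-1}\|e^{\lambda_ns}\|_{L^p(0,\tau)}\|e^{-\lambda_ns}\|_{L^{p'}(0,\tau)}\geq\frac{e^{\tau\Re\lambda_n}}{C\,\Re\lambda_n}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec.concl}

The completeness assumed in the spectral approach to \eqref{FP} holds, provided associated vectors are included at multiple eigenvalues. The convergence of the expansion is a separate question. Without refractoriness and on the half-line, the Riesz basis property fails only when the mean drift between reset and threshold vanishes. For the leaky neuron this value of the input also separates real from non-real spectrum, which gives an exact spectral boundary between the noise-dominated and drift-dominated regimes.

A refractory period, however short, destroys the basis property and creates the eigenvalues \eqref{as.tau}. The expansion of the density is valid after one refractory period, and that of the firing rate at all positive times.

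All results concern the linear equation with a time-independent drift. We have not studied the convergence of the coupled mode equations that arise when the input varies in time. The criterion of Theorem \ref{thm.RB}(i) is proved only for $\ell=\infty$. A constant drift on the half-line has continuous spectrum and is excluded by \eqref{ass.1}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AV}
L.~F.~Abbott and C.~van Vreeswijk,
\emph{Asynchronous states in networks of pulse-coupled oscillators},
Phys. Rev. E 48 (1993), 1483--1490.

\bibitem{AM}
J.~Adduci and B.~Mityagin,
\emph{Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis},
Cent. Eur. J. Math. 10 (2012), 569--589.

\bibitem{ALBO}
M.~Augustin, J.~Ladenbauer, F.~Baumann and K.~Obermayer,
\emph{Low-dimensional spike rate models derived from networks of adaptive integrate-and-fire neurons: comparison and implementation},
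PLoS Comput. Biol. 13 (2017), e1005545.

\bibitem{BY}
A.~D.~Baranov and D.~V.~Yakubovich,
\emph{Completeness and spectral synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint operators},
Adv. Math. 302 (2016), 740--798.

\bibitem{BH}
N.~Brunel and V.~Hakim,
\emph{Fast global oscillations in networks of integrate-and-fire neurons with low firing rates},
Neural Comput. 11 (1999), 1621--1671.

\bibitem{CCP}
M.~J.~C\'aceres, J.~A.~Carrillo and B.~Perthame,
\emph{Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states},
J. Math. Neurosci. 1 (2011), Art.~7.

\bibitem{DR}
T.~Deniz and S.~Rotter,
\emph{Solving the two-dimensional Fokker--Planck equation for strongly correlated neurons},
Phys. Rev. E 95 (2017), 012412.

\bibitem{Durand}
L.~Durand,
\emph{Nicholson-type integrals for products of Gegenbauer functions and related topics},
in: Theory and Application of Special Functions, Academic Press, 1975, 353--374.

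\bibitem{FVM}
L.~Falorsi, G.~V.~Vinci and M.~Mattia,
\emph{Spectral theory for population density dynamics of spiking neurons with refractoriness},
arXiv:2607.20699 (2026).

\bibitem{Hartman}
P.~Hartman,
\emph{Differential equations with non-oscillatory eigenfunctions},
Duke Math. J. 15 (1948), 697--709.

\bibitem{Hayman}
W.~K.~Hayman,
\emph{Questions of regularity connected with the Phragm\'en--Lindel\"of principle},
J. Math. Pures Appl. 35 (1956), 115--126.

\bibitem{Knight}
B.~W.~Knight,
\emph{Dynamics of encoding in neuron populations: some general mathematical features},
Neural Comput. 12 (2000), 473--518.

\bibitem{KMS}
B.~W.~Knight, D.~Manin and L.~Sirovich,
\emph{Dynamical models of interacting neuron populations in visual cortex},
in: Symposium on Robotics and Cybernetics, Lille, 1996.

\bibitem{KK}
M.~Kolb and D.~Krej\v{c}i\v{r}\'ik,
\emph{Spectral analysis of the diffusion operator with random jumps from the boundary},
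Math. Z. 284 (2016), 877--900; corrected version, arXiv:1507.08487.

\bibitem{Levin}
B.~Ya.~Levin,
\emph{Lectures on Entire Functions},
Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{MDG}
M.~Mattia and P.~Del Giudice,
\emph{Population dynamics of interacting spiking neurons},
Phys. Rev. E 66 (2002), 051917.

\bibitem{MS}
B.~Mityagin and P.~Siegl,
\emph{Root system of singular perturbations of the harmonic oscillator type operators},
Lett. Math. Phys. 106 (2016), 147--167.

\bibitem{PGS}
B.~Pietras, N.~Gallice and T.~Schwalger,
\emph{Low-dimensional firing-rate dynamics for populations of renewal-type spiking neurons},
Phys. Rev. E 102 (2020), 022407.

\bibitem{Shk}
A.~A.~Shkalikov,
\emph{Basis properties of eigenfunctions of ordinary differential operators with integral boundary conditions},
Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no.~6, 12--21.

\bibitem{Teschl}
G.~Teschl,
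\emph{Mathematical Methods in Quantum Mechanics}, 2nd ed.,
Grad. Stud. Math. 157, Amer. Math. Soc., 2014.

\bibitem{VM}
G.~V.~Vinci and M.~Mattia,
\emph{A `Rosetta stone' for the population dynamics of spiking neuron networks},
arXiv:2111.03621.

\end{thebibliography}
}

\end{document}
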